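\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\CT}{\textit{CT}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\bad}{bad}
\DeclareMathOperator{\bit}{bit}
\newcommand{\F}{\mathbb F}
\newcommand{\es}{\Lambda}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\title{On definability and rigidity of information content}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The information in two strings can be compared roughly, by the plain conditional complexity $C(y|x)$, or finely, by the total conditional complexity $\CT(y|x)$. Vereshchagin showed that the two comparisons may disagree on natural objects, such as the number $N_n$ of strings of complexity less than $n$. We prove that the plain complexity nevertheless determines the total one: with logarithmic precision, $\CT(y|x)$ is an explicit max-min-max of plain complexities along the lines through $x$. We deduce that the information in $N_n$ is definable. There is a single expression, which accesses strings only through complexities of tuples, that measures the information distance from any string to $N_n$. Thus strings of equal complexity can have different information-theoretic properties, which answers a question of Romashchenko, Shen and Zimand. Finally, we prove that every bijection of strings that preserves the information distance up to $O(1)$ moves every string by $O(1)$. All the results hold for every optimal programming language.
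\end{abstract}

\section{Introduction}

The Kolmogorov complexity $C(x)$ says how much information a string $x$ has, but not what information it is. To compare the contents of two strings one uses the conditional complexity $C(y|x)$, the length of a shortest program that transforms $x$ into $y$. In the \emph{rough} approach, $x$ and $y$ have the same content when their information distance~\cite{BGLVZ}
$$
d(x,y)=\max\{C(x|y),C(y|x)\}
$$
is small. In the \emph{fine} approach, only programs that halt on all inputs are admitted. This gives the total conditional complexity $\CT(y|x)$ and the corresponding distance $d_T$.

One particular content keeps appearing in the theory. Fix an optimal programming language $U$ and consider the following objects:
\begin{enumerate}
\item $N_n$, the number of strings of complexity less than $n$;
\item $B_n$, the largest natural number of complexity less than $n$ (or $-1$ if there is none);
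\item $H_n$, the lexicographically first $n$-bit string of complexity at least $n$.
\end{enumerate}
In the rough approach they cannot be told apart.

\begin{theorem}[\cite{SUV}]\label{th-known}
Let $X,Y$ be any of these objects and $U,V$ any optimal programming languages. Then $C(X^U_n)=n+O(\log n)$ and $d(X^U_n,Y^V_n)=O(\log n)$.
\end{theorem}

This is the logarithmic form of \cite[Theorem~15]{SUV}; see also \cite[Theorem~1]{V}, where the list has ten objects. Vereshchagin~\cite{V} discovered that the fine approach can separate them. For a specially constructed $U$, the value $\CT(H_n|N_{n+c})$ is at least $n/3-O(1)$ for infinitely many $n$, whatever the constant $c$.

This suggests that the rough approach sees only amounts of information, and that anything more requires total programs. We test this impression on three questions.
\begin{itemize}
\item Can the total complexity be expressed through the plain one?
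\item Can the information in $N_n$ be distinguished from $n$ random bits, if we may look only at complexities of tuples of strings?
\item Can one permute the strings so that all conditional complexities are preserved, but contents are changed?
\end{itemize}

\emph{What was known.} The function $\CT$ cannot be recovered from the complexities of $x$, $y$ and their pair, as the result of~\cite{V} shows. We know of no earlier formula that expresses it through $C$. The second question is a case of a question of Romashchenko, Shen and Zimand~\cite[Section~3]{RSZ}, who ask whether the complexity of a string is its only information-theoretic characteristic. They note that a positive answer would be a finite analogue of Kolmogorov's zero-one law. They also note that the structure function of algorithmic statistics is not a counterexample, because it is invariant only in the fine sense. As to the third question, recent work on the geometry of information distance~\cite{Hutter,Hou} asks which metric spaces embed into it. We know of no earlier description of its symmetries.

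\emph{The first question.} The answer is positive (Theorem~\ref{th-formula}). For $n$-bit strings,
$$
\CT(y|x)=\max_r\ \min_g\ \max_{t\ne0}\ C\bigl(g(t)\,\big|\,x+tr\bigr)+O(\log n).
$$
Here $x+tr$ runs over a line in an $n$-dimensional space over a finite field, and $g$ over the polynomials of degree at most $n$ with $g(0)=y$. The right-hand side mentions neither totality nor running time, and an additive error in the values of $C$ causes no greater error in the result.

\emph{The second question.} The answer is again positive, in a strong form. Call an expression \emph{pure} if it refers to strings only through complexities of tuples, and takes maxima and minima over strings of polynomial length (the exact definition is in Section~\ref{s2}). We construct a pure expression whose value on $x$ is $d(x,N_n)+O(\log n)$ (Theorem~\ref{th-def}). So the common content of the natural objects is characterized by its complexity relations with other strings, and the finite zero-one law fails. Alternation of maxima and minima is needed for this. Question Q5 of~\cite{RSZ} formalizes their general question with a single block of quantifiers, and in that form the law does hold (Theorem~\ref{th-exist}).

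\emph{The third question.} The answer is negative, with the best possible precision (Theorem~\ref{th-rigid}). If a bijection $F$, not necessarily computable, preserves $d$ up to an additive constant, then $d(x,F(x))$ is bounded. With logarithmic precision the same holds for $d_T$, and for a much wider class of maps.

The proofs borrow from several sources. Passing to a random line is the random self-reduction of Beaver and Feigenbaum~\cite{BF} and Lipton~\cite{Lipton}, and we use it in the list-decoding manner of~\cite{STV}. Related tools were applied to the set of random strings in~\cite{ABKMR}. Cutting an enumeration into blocks whose sizes are powers of two, and measuring time by the numbers $B_k$, are standard in algorithmic statistics~\cite{GTV,VS}. Properties given by quantified formulas in complexities were considered by Muchnik and Romashchenko~\cite{MR}. Theorem~\ref{th-def} is a finite counterpart of the definability of the Turing jump~\cite{SS}, and the idea of coding arithmetic by a few parameters comes from degree theory~\cite{SW}, though our coding is different. The counting in Lemma~\ref{l-graphs} follows Hatami and Hatami~\cite{HH}.

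Section~\ref{s2} contains the definitions and Section~\ref{s3} the main theorems with their proofs. The Appendix treats a single block of quantifiers.

\section{Preliminaries}\label{s2}

Strings are binary, $|x|$ is the length of $x$, and $\es$ is the empty string. Numbers and tuples are identified with their standard encodings. Logarithms are binary, and $n\ge2$. The constants in $O(\cdot)$ never depend on $n$ or on the strings involved, so it suffices to prove our estimates for large $n$.

A programming language is an algorithm that takes a program and an input. We fix arbitrary languages $U$ and $T$ that minimize, up to an additive constant, the functions
\begin{align*}
C(y|x)&=\min\{|p|: U(p,x)=y\},\\
\CT(y|x)&=\min\{|p|: T(p,x)=y\text{ and }T(p,\cdot)\text{ is total}\},
\end{align*}
respectively, and put $C(x)=C(x|\es)$. The following facts are standard~\cite{SUV}.
\begin{itemize}
\item Both $C(y|x)$ and $\CT(y|x)$ are at most $|y|+O(1)$.
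\item The relation $C(y|x)\le k$ is enumerable, and for given $x,k$ it holds for fewer than $2^{k+1}$ strings $y$. If a set of size at most $2^k$ can be enumerated from $x$ and $O(\log n)$ further bits, then $C(y|x)\le k+O(\log n)$ for all its elements $y$.
\item \emph{Triangle inequality:} $C(z|x)\le C(z|y)+C(y|x)+O(\log n)$, if one of the two complexities on the right is polynomial in $n$.
\item \emph{Symmetry of information:} $C(x,y|z)=C(x|z)+C(y|x,z)+O(\log n)$, if $x$ and $y$ have complexity polynomial in $n$.
\end{itemize}

We also need that for $k\le n$
\begin{equation}\label{eq-N}
C(N_k|t)=O(\log n)\ \text{ for all }t>B_k,\qquad C(N_n|N_k)\le n-k+O(\log n).
\end{equation}
Indeed, for some constant $c$, the running time of a program of length less than $k-c$ that halts on $\es$ has complexity less than $k$. So it is less than $t$, and we can find $N_{k-c}$ from $t$ and $k$. This number is $N_k^V$ for the optimal language $V(0^cp,x)=U(p,x)$, and Theorem~\ref{th-known} applies. Taking $t=B_n+1$ we get $C(N_k|N_n)=O(\log n)$. The second claim now follows by symmetry of information.

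\emph{Pure expressions} contain the parameter $n$, string variables and integer variables. They are built by the following rules.
\begin{itemize}
\item $C(x_1,\dots,x_i|y_1,\dots,y_j)$, where all the arguments are string variables, is a pure expression. So is every polynomial with integer coefficients in $n$ and the integer variables.
\item The sum, difference, minimum and maximum of two pure expressions are pure.
\item The minimum and the maximum of a pure expression over a variable are pure. A string variable ranges over all strings of length at most $p(n)$, and an integer variable over $1,\dots,p(n)$. Here $p$ is a polynomial attached to this quantifier.
\end{itemize}
A pure expression cannot read a bit of a string or run a program. Its value changes by $O(1)$ when $U$ is replaced by another optimal language. It changes by $O(d(x,x')+1)$ when the value $x$ of a free variable is replaced by $x'$. Both statements are immediate by induction. Thus a pure expression describes a property of the rough information content of its argument.

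\section{Results}\label{s3}

Given $n$, let $m$ be the least number of the form $2\cdot3^i$ with $m\ge2n$; then $m<6n$. Let $\F=\F_2[z]/(z^m+z^{m/2}+1)$. The trinomial is irreducible~\cite[Section~1.1]{vL}, so $\F$ is a field with $q=2^m$ elements, and its operations take polynomial time. In the next theorem we view $x\in\{0,1\}^n$ as a point of $\F^n$, and $y\in\{0,1\}^n$ as the element of $\F$ with coefficients $y0\dots0$.

\begin{theorem}\label{th-formula}
For all $x,y\in\{0,1\}^n$,
$$
\CT(y|x)=\max_{r\in\F^n}\ \min_{g}\ \max_{t\in\F\setminus\{0\}} C\bigl(g(t)\,\big|\,x+tr\bigr)+O(\log n),
$$
where $g$ ranges over the polynomials over $\F$ of degree at most $n$ with $g(0)=y$.
\end{theorem}

\begin{proof}
Denote the max-min-max by $k$.

\emph{From a total program to polynomials.} Let $p$ be a shortest total program that maps $x$ to $y$. Cutting or padding its outputs to $n$ bits, we get a function $\{0,1\}^n\to\F$. Let $f\colon\F^n\to\F$ be its multilinear extension. Since $p$ is total, we can compute $f(u)$ from $p$ and $u$. Hence $C(f(u)|u)\le|p|+O(1)$ for all $u\in\F^n$. For every $r$, the polynomial $g(t)=f(x+tr)$ has degree at most $n$ and $g(0)=y$. Therefore
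$$
k\le\CT(y|x)+O(1)\le n+O(1).
$$

For the converse, fix for every $r$ a polynomial $g_r$ that attains the minimum. All the pairs $(x+tr,g_r(t))$ with $t\ne0$ belong to the set
$$
E=\{(u,v)\in\F^n\times\F: C(v|u)\le k\}.
$$
A total program can safely wait for a part of $E$ that does not depend on its input. We will find a part from which $y$ can be decoded.

\emph{Choosing a block.} We have $|E|<2^h$, where $h=mn+k+1=O(n^2)$. Enumerate $E$ without repetitions, given $n$ and $k$. Write $|E|$ as a sum of decreasing powers of two, and cut the enumeration into consecutive blocks of these sizes. There are at most $h$ blocks. Put $\varepsilon=1/h$, and let $W=q^n(q-1)$ be the number of pairs $(r,t)$ with $t\ne0$. Some block $E'$ contains $(x+tr,g_r(t))$ for at least $\varepsilon W$ such pairs. Let $|E'|=2^j$ and $\lambda=2^{j-mn}\le2^k$.

The number of elements enumerated before $E'$ is a multiple of $2^j$ and is less than $2^h$. So the complete list $E'$ can be computed from $n,k,j$ and $h-j$ further bits.

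\emph{Counting candidates.} For any $x'\in\{0,1\}^n$ let
$$
Z(x')=\{(r,t,v): t\ne0,\ (x'+tr,v)\in E'\}.
$$
An element of $E'$ and a nonzero $t$ determine $r$ uniquely, so $|Z(x')|=(q-1)2^j=\lambda W$. Call $y'\in\{0,1\}^n$ a \emph{candidate for} $x'$ if there is a family of polynomials $g'_r$, $r\in\F^n$, of degree at most $n$ and with $g'_r(0)=y'$, such that at least $\varepsilon W$ of the triples $(r,t,g'_r(t))$ lie in $Z(x')$. By the choice of $E'$, the string $y$ is a candidate for $x$. In particular, $\lambda\ge\varepsilon$.

We claim that every $x'$ has at most $2\lambda/\varepsilon$ candidates. Otherwise take $s=\lfloor2\lambda/\varepsilon\rfloor+1\le3h2^k$ of them, and fix a family for each. Polynomials that belong to different candidates differ at $0$, so they agree in at most $n$ points. Hence two families share at most $nq^n=Wn/(q-1)$ triples. By inclusion-exclusion,
$$
\lambda\ge s\varepsilon-\frac{s^2}{2}\cdot\frac n{q-1}.
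$$
Since $q\ge2^{2n}$ and $k\le n+O(1)$, for large $n$ we have $sn/(q-1)\le\varepsilon$. Then $\lambda\ge s\varepsilon/2>\lambda$, a contradiction.

\emph{The total program.} It contains the description of $E'$ and the index of $y$ in the lexicographic list of candidates for $x$. On input $x'$ it computes $E'$, finds all the candidates for $x'$ by exhaustive search, and prints the one with the given index. If there is no such candidate, or $|x'|\ne n$, it prints $\es$. The program halts on every input, and its length is at most
$$
(h-j)+\log(2\lambda/\varepsilon)+O(\log n)=(mn+k-j)+(j-mn)+O(\log n).
$$
Thus $\CT(y|x)\le k+O(\log n)$.
\end{proof}

\begin{remark}
No pure expression can equal $\CT(y|x)+O(\log n)$, because by~\cite{V} total complexity is not invariant in the rough sense. So some operation on the strings themselves, such as $x+tr$, has to appear in the formula.
\end{remark}

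\begin{remark}
The theorem also expresses the structure function through plain complexities of strings of polynomial length. Let $|x|=n$ and $\beta\le n$. The least complexity of a set that contains $x$ and has at most $2^\beta$ elements equals $\min_{|p|=\beta}\CT(x|p0^{n-\beta})+O(\log n)$. Indeed, a set gives a total map from indices to elements, and a total map gives the set of its values on the strings $p0^{n-\beta}$.
\end{remark}

To get from Theorem~\ref{th-formula} to the natural objects, we show that they are responsible for every gap between the two complexities. The largest gap over a condition $w$ equals the information that $w$ has about $N_n$. The proof is a conditional version of the known argument that relates two-part descriptions to running time~\cite{VS,ABST}.

\begin{theorem}\label{th-gap}
For all $w\in\{0,1\}^n$,
$$
\max_{y\in\{0,1\}^n}\bigl(\CT(y|w)-C(y|w)\bigr)=n-C(N_n|w)+O(\log n).
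$$
\end{theorem}

\begin{proof}
Let $c$ be a large constant. If a $T$-program of length less than $n-c\log n$ is total, then its maximal running time on $n$-bit inputs has complexity less than $n$, and so is at most $B_n$. Let $y$ be the first $n$-bit string that no $T$-program of such length prints on $w$ within $B_n$ steps. Then $\CT(y|w)\ge n-c\log n$, while $C(y|w)\le C(N_n|w)+O(\log n)$ by Theorem~\ref{th-known}. This proves the inequality $\ge$.

Now take any $y\in\{0,1\}^n$. Let $p$ be a $U$-program of length $b=C(y|w)$ that prints $y$ on $w$, and let $t$ be its running time. We have to show that
\begin{equation}\label{eq-gap}
\CT(y|w)+C(N_n|w)\le n+b+O(\log n).
\end{equation}
If $t>B_n$, then $C(N_n|w)\le b+O(\log n)$ by~\eqref{eq-N}, and we are done. Otherwise $B_k<t\le B_{k+1}$ for some $k<n$. List the programs of length $b$ that halt on $w$ in the order of their running times, breaking ties lexicographically. Those with running time in $(B_k,B_{k+1}]$ form an interval of the list. Let its size lie in $[2^i,2^{i+1})$.

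The pair $(B_k,B_{k+1})$ has complexity at most $k+O(\log n)$, by Theorem~\ref{th-known} and~\eqref{eq-N}. Given this pair and $b$, the corresponding interval can be computed for every input. Adding the index of $p$ in the interval, we get a total program, so
$$
\CT(y|w)\le k+i+O(\log n).
$$
On the other hand, the interval contains a position of the list that is divisible by $2^i$. It is specified by $b-i+O(1)$ bits, and the program at this position runs on $w$ for more than $B_k$ steps. By~\eqref{eq-N}, $C(N_k|w)\le b-i+O(\log n)$, and hence
$$
C(N_n|w)\le n-k+b-i+O(\log n).
$$
The sum of the two displayed bounds is~\eqref{eq-gap}.
\end{proof}

\begin{theorem}\label{th-def}
There are pure expressions $\Phi_n(x)$ and $\Psi_n(x)$ such that for all $n$ and all strings $x$
$$
\Phi_n(x)=C(N_n|x)+O(\log n),\qquad \Psi_n(x)=C(x|N_n)+O(\log n).
$$
In particular, the pure expression $\max\{\Phi_n(x),\Psi_n(x)\}$ equals $d(x,N_n)+O(\log n)$.
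\end{theorem}

For example, $\Phi_n(H_n)=O(\log n)$. More than half of the $n$-bit strings $x$ satisfy $C(x|N_n)\ge n-1$, and for them $\Phi_n(x)=n-O(\log n)$ by symmetry of information. These strings have the same length as $H_n$ and, up to a constant, the same complexity.

\begin{proof}
By the triangle inequality, $C(N_n|x)$ equals the minimum of $C(N_n|w)+C(w|x)$ over $w\in\{0,1\}^n$, up to $O(\log n)$; note that $N_n<2^n$ can itself serve as $w$. So Theorems~\ref{th-gap} and~\ref{th-formula} show that $C(N_n|x)$ is within $O(\log n)$ of
\begin{equation}\label{eq-mixed}
\min_{w,y\in\{0,1\}^n}\Bigl(n+C(w|x)+C(y|w)-\max_r\min_g\max_{t\ne0}C\bigl(g(t)\,\big|\,w+tr\bigr)\Bigr).
\end{equation}
This expression is not pure, but the field operations in it are applied only to bound variables. We will show that such operations can always be eliminated.

Fix a polynomial $P=P(n)\ge n$. A \emph{mixed expression} has one free variable $x$, and bound variables $u_1,u_2,\dots$ that range over $\{0,1\}^P$. It is built by sums, differences, minima and maxima (of two terms or over a variable) from polynomials in $n$ and terms of the forms
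$$
C(f(\bar u)|x),\qquad C(f(\bar u)|f'(\bar u)).
$$
Here $\bar u$ is a tuple of bound variables, and the functions $f,f'$ take values in $\{0,1\}^P$ and are computable from $n,\bar u$ in time polynomial in $n$.

\begin{lemma}\label{l-elim}
For every mixed expression there is a pure expression that differs from it by $O(\log n)$ for all $n$ and $x$.
\end{lemma}

Up to $O(\log n)$, the expression~\eqref{eq-mixed} is mixed, with $P=6n^2$. We read $w,y,r,t$ and the $n$ non-constant coefficients of $g$ from prefixes of $P$-bit strings, treat $t=0$ as $t=1$, and pad all the values with zeros. So the lemma provides $\Phi$. Now put
$$
\Psi_n(x)=\min_{|w|\le n}\bigl(C(x|w)+\Phi_n(w)\bigr).
$$
The choice $w=N_n$ gives $\Psi_n(x)\le C(x|N_n)+O(\log n)$. If $|w|\le n$, then $C(w)\le C(N_n)+O(\log n)$, and by symmetry of information $C(w|N_n)\le\Phi_n(w)+O(\log n)$. The triangle inequality then gives the opposite bound. It remains to prove Lemma~\ref{l-elim}.
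\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-elim}]
We replace every bound string by a \emph{code}, which is a pair of longer strings from whose complexity relations the bits can be read. A quantifier over codes has to range over all pairs, including those that were not made by us. So we also need a pure expression that measures how defective a pair is.

\begin{lemma}\label{l-code}
Let $R\ge M\ge n$ be polynomials in $n$. There is a polynomial bound on lengths for which the following holds, where a code means any pair $c$ of strings within this bound. There are pure expressions $\bad(c)\ge0$ and $\bit(c,j)\in[0,R]$, and a map $c\mapsto w(c)\in\{0,1\}^M$, such that for all large $n$:

\textup{(a)} if $\bad(c)\le R$, then $\bit(c,j)=R\cdot w(c)_j$ for $j=1,\dots,M$, and
$$
C(w(c)|c)\le\bad(c)+O(\log n);
$$

\textup{(b)} for all $w\in\{0,1\}^M$ and all $z$ with $|z|\le M$ there is a code $c$ with
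$$
w(c)=w,\qquad \bad(c)=O(\log n),\qquad C(z|c)\ge C(z|w)-O(\log n).
$$
\end{lemma}

Call a code \emph{valid} if $\bad(c)\le R$. A valid code \emph{represents} the $P$-bit prefix of $w(c)$.

\emph{Choosing $M$ and $R$.} Let $f$ be one of the functions in the given expression. The Cook--Levin construction, as in the proof of Fagin's theorem~\cite{Imm}, gives for every sufficiently large polynomial $M\ge P$ a formula $\theta_f(\bar w,w',w'')$ about $M$-bit strings with the following property. If $\bar u$ is the tuple of $P$-bit prefixes of $\bar w$, then
$$
w'=f(\bar u)0^{M-P}\iff\exists w''\ \theta_f(\bar w,w',w'').
$$
The string $w''$ holds the table of the computation, and $\theta_f$ checks its first row, its last row and all its local windows. The formula is the same for all $n$. It is built by connectives and quantifiers over $1,\dots,M$ from atoms of two kinds: ``the $j$th bit of a given string is $1$'', and $\pi\ge1$, where $\pi$ is an integer polynomial in $n$ and the integer variables.

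Fix one $M$ that serves all our functions. Let $Q$ be a polynomial that bounds the absolute values of all subexpressions of the given expression, and also the conditional complexities of all strings of length at most $P$. Apply Lemma~\ref{l-code} with $R=3Q+M$.

\emph{Translating formulas.} In $\theta_f$, replace each bit test by $\bit(c,j)$ for the corresponding code $c$, and each atom $\pi\ge1$ by $\max\{0,\min\{R,R\pi\}\}$. Replace $\wedge$ and $\forall$ by minima, $\vee$ and $\exists$ by maxima, and negation by subtraction from $R$. We obtain a pure expression $\hat\theta_f(\bar c,c',c'')$ with values in $[0,R]$. On valid codes it equals $R$ if $\theta_f$ is true, and $0$ otherwise.

\emph{Translating complexities.} The content of a string is what all its codes have in common. Accordingly, put
$$
\Gamma_f(z,\bar c)=\max_{c',c''}\bigl(C(z|c')-\bad(c')-\bad(c'')-R+\hat\theta_f(\bar c,c',c'')\bigr).
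$$
We claim that if $|z|\le P$ and the valid codes $\bar c$ represent $\bar u$, then
$$
\Gamma_f(z,\bar c)=C(z|f(\bar u))+O(\log n).
$$
If $c'$ or $c''$ is not valid, or $\theta_f$ is false, then the term under the maximum is at most $Q-R<0$. Otherwise $w(c')=f(\bar u)0^{M-P}$, and by (a) and the triangle inequality
$$
C(z|c')\le C(z|f(\bar u))+\bad(c')+O(\log n).
$$
This proves the upper bound. For the lower bound, take the codes that (b) provides for $f(\bar u)0^{M-P}$ and for the table of the computation.

For every $x$ and every $v\in\{0,1\}^P$ we have
$$
C(v|x)=\max_{|z|\le P}\bigl(C(z|x)-C(z|v)\bigr)+O(\log n).
$$
One direction is the triangle inequality, and for the other we take $z=v$. So we translate $C(f(\bar u)|x)$ and $C(f(\bar u)|f'(\bar u))$ as
$$
\max_{|z|\le P}\bigl(C(z|x)-\Gamma_f(z,\bar c)\bigr)\quad\text{and}\quad
\max_{|z|\le P}\bigl(\Gamma_{f'}(z,\bar c)-\Gamma_f(z,\bar c)\bigr).
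$$

\emph{Translating quantifiers.} By induction we assign to each subexpression $E(x,\bar u)$ a pure expression $\hat E(x,\bar c)$ that is within $O(\log n)$ of it whenever the codes $\bar c$ are valid and represent $\bar u$. Complexity terms have just been treated. Polynomials and binary operations are left unchanged. The translation of $\max_uE$ is
$$
\max_c\bigl(\min\{\hat E,Q\}-\bad(c)\bigr).
$$
An invalid $c$ contributes at most $Q-R<-Q$, which is below every value of $E$. A valid $c$ contributes at most the value of $E$ at the string it represents, plus $O(\log n)$. By (b), every value of $E$ is reached up to $O(\log n)$. Finally, $\min_uE=-\max_u(-E)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-code}]
Put $s_j=12R(M+j)$ for $j=1,\dots,M$. In the intended code $c=(a,b)$, the string $a$ has a random block of length $2s_j$ for every $j$ with $w_j=1$, and $b$ reveals half of the information in every block. We will recognize that $w_j=1$ by the following feature: one can erase $2s_j$ bits of information from $a$ so that $b$ restores only half of them. Formally, let
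$$
\err(c,j)=\min_e\,\max\bigl\{C(e|a),\ C(a|e)-2s_j,\ s_j-C(a|e,b)\bigr\}.
$$
The lengths of $a,b,e$ are bounded by any polynomial large enough for the strings constructed below. Put $w(c)_j=1$ if $\err(c,j)\le R$, and $w(c)_j=0$ otherwise. Let
\begin{align*}
\bad(c)&=\max_{1\le j\le M}\,\min\bigl\{\err(c,j),\ \max\{0,3R-\err(c,j)\}\bigr\},\\
\bit(c,j)&=\max\bigl\{0,\ \min\{R,2R-\err(c,j)\}\bigr\}.
\end{align*}

(a) Let $\beta=\bad(c)\le R$. For every $j$, either $\err(c,j)\le\beta$ or $\err(c,j)\ge2R$. This gives the claim about $\bit$. It also shows that $w(c)_j=1$ if and only if, for some $e$, the first of the following statements is true and the second is false:
\begin{align*}
&C(e|a)\le\beta\ \text{ and }\ C(a|e)\le2s_j+\beta;\\
&C(e|a)\le\beta\ \text{ and }\ C(a|e,b)<s_j-\beta.
\end{align*}
Over all $j$ and $e$, at most $M2^{\beta+2}$ of these statements are true. The true ones can be enumerated from $c,n,\beta$. Given their number, we can wait for all of them and then find $w(c)$. Hence $C(w(c)|c)\le\beta+O(\log n)$.

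(b) Let $J=\{i:w_i=1\}$. For $i\in J$, choose uniformly and independently a vector $a_i\in\F_2^{2s_i}$ and a linear map $h_i\colon\F_2^{2s_i}\to\F_2^{s_i}$. Let $\rho$ be the string of all the random bits used, and put
$$
a=\langle w,(a_i)_{i\in J}\rangle,\qquad b=\langle w,(h_i,h_ia_i)_{i\in J}\rangle.
$$
With probability at least $3/4$,
\begin{equation}\label{eq-rho}
C(\rho|w,z)\ge|\rho|-2.
\end{equation}

We need one more event. For $j\notin J$ and a string $e$, let $X(j,e)$ be the set of all $a'=\langle w,(a'_i)_{i\in J}\rangle$, with the same block lengths as $a$, such that
$$
C(a'|e)\le2s_j+3R\qquad\text{and}\qquad h_ia'_i=h_ia_i\ \text{ for all }i\in J.
$$
Fix $a$ and let only the maps be random. For $I\subseteq J$ put $s_I=\sum_{i\in I}s_i$. At most $\min\{2^{2s_I},2^{2s_j+3R+1}\}$ strings $a'$ satisfy the first condition and differ from $a$ exactly in the blocks from $I$. Each of them satisfies the second condition with probability $2^{-s_I}$.

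Note that $s_I\ne s_j$. For $|I|\le1$ this holds because $j\notin J$, and for $|I|\ge2$ because $s_I>24RM\ge s_j$. Both numbers are multiples of $12R$, so they differ by at least $12R$. If $s_I<s_j$, the expected contribution of $I$ to $|X(j,e)|$ is at most $2^{s_j-12R}$. If $s_I>s_j$, it is at most $2^{s_j-9R+1}$. There are at most $2^M\le2^R$ sets $I$, so the expectation of $|X(j,e)|$ is at most $2^{s_j-8R+1}$.

Fewer than $M2^{3R+1}$ pairs $(j,e)$ satisfy $C(e|a)\le3R$, and these pairs do not depend on the maps. By Markov's inequality, with probability at least $3/4$,
\begin{equation}\label{eq-X}
|X(j,e)|\le16M\cdot2^{s_j-5R}\quad\text{whenever }j\notin J\text{ and }C(e|a)\le3R.
\end{equation}
Fix $\rho$ that satisfies both~\eqref{eq-rho} and~\eqref{eq-X}, and let $c=(a,b)$.

\emph{The case $j\notin J$.} Suppose that some $e$ witnesses $\err(c,j)\le3R$. Then $a\in X(j,e)$, and this set can be enumerated from $e,b,j,n$. By~\eqref{eq-X}, $C(a|e,b)\le s_j-5R+O(\log n)$. For large $n$ this contradicts $s_j-C(a|e,b)\le3R$. So $\err(c,j)>3R$.

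\emph{The case $j\in J$.} Let $e$ be $a$ with the block $a_j$ deleted. Then $C(e|a)=O(\log n)$ and $C(a|e)\le2s_j+O(\log n)$. Given $w,j,n$, we can restore $\rho$ from its $|\rho|-2s_j$ bits outside $a_j$, the $s_j$ bits of $h_ja_j$, and a program that maps $(e,b)$ to $a$. By~\eqref{eq-rho}, $C(a|e,b)\ge s_j-O(\log n)$. So $\err(c,j)=O(\log n)$.

The two cases show that $w(c)=w$ and $\bad(c)=O(\log n)$. Finally, $c$ is computable from $w,\rho,n$, and~\eqref{eq-rho} with symmetry of information gives $C(z|w,\rho)\ge C(z|w)-O(\log n)$.
\end{proof}

We turn to the third question. Here we show that every string, natural or not, can be recognized by the distances among the strings near it.

\begin{theorem}\label{th-rigid}
Let $F\colon\{0,1\}^*\to\{0,1\}^*$ be an arbitrary map. The constants below may depend on $F$.

\textup{(a)} If $F$ is a bijection and $d(F(x),F(y))=d(x,y)+O(1)$ for all $x,y$, then
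$$
d(x,F(x))=O(1).
$$

\textup{(b)} Suppose only that $F$ is injective and that for every $c$ there is $c'$ such that $d(x,y)\le c$ implies $d(F(x),F(y))\le c'$. Then $C(x|F(x))=O(\log n)$ for all $x$ of length at most $n$. The same is true with $d_T$ and $\CT$ in place of $d$ and $C$.
\end{theorem}

\begin{proof}
We will place next to $x$ a graph whose shape encodes $x$. The map $F$ carries this graph into a neighborhood of $F(x)$, and that neighborhood has room for only a few shapes. Our graphs are directed and may have loops. An \emph{embedding} is an injective map of vertices that sends edges to edges.

\begin{lemma}\label{l-graphs}
Given $k\ge16$ and $m=2^k$, one can compute permutations $\pi_p$ of $\{0,1\}^k$, indexed by the strings $p$ of length less than $m$, with the following property. Let $G_p$ be the graph on $\{0,1\}^k$ with the edges $v\to v+1\pmod m$ and $v\to\pi_p(v)$. Let $V,D$ be integers with $m\le V\le2^m$ and $1\le D\le m^{1/8}$. If a graph $G$ has at most $V$ vertices and out-degrees at most $D$, then $G_p$ embeds into $G$ for at most
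$$
\frac{8VD\log V}{mk}
$$
strings $p$.
\end{lemma}

(a) Let $y=F(x)$. Then $C(x)\le d(x,\es)\le d(y,F(\es))+O(1)\le|y|+O(1)$. Put $k=|y|+c_0$ and $m=2^k$, where $c_0$ is a large constant. Then $C(x)<m$. Let $p$ be the first program for $x$ of length less than $m$ that a fixed search finds. It is computable from $x$ and $k$.

Consider the strings $\langle x,v\rangle$ with $v\in\{0,1\}^k$. Each of them is at distance at most $k+O(1)$ from $x$. Each also determines $k$, and hence $p$ and $\pi_p$. Therefore $d(\langle x,v\rangle,\langle x,v'\rangle)=O(1)$ for every edge $v\to v'$ of $G_p$. So there is an integer $\delta$, independent of $x$ and $c_0$, such that $v\mapsto F(\langle x,v\rangle)$ embeds $G_p$ into the following graph $G$. Its vertices are the strings $z$ with $C(z|y)\le k+\delta$, and $z\to z'$ is an edge when $C(z'|z)\le\delta$.

If $c_0$ is large enough, Lemma~\ref{l-graphs} applies with $D=2^{\delta+1}$ and $V=mD\le m^2$. It shows that $G_{p'}$ embeds into $G$ for at most $16D^2$ strings $p'$. The vertices and edges of $G$ can be enumerated from $y$, and hence so can these strings. Thus $C(p|y)=O(1)$, and $C(x|F(x))=O(1)$. The same argument for $F^{-1}$ gives $C(F(x)|x)=O(1)$.

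(b) Now let $k=\lceil\log n\rceil+c_0$, and use $x$ itself as the index $p$. For every edge $v\to v'$ of $G_x$, the strings $\langle x,v\rangle$ and $\langle x,v'\rangle$ are obtained from each other by total programs of constant length; on inputs of a wrong form these programs print $\es$. The same holds for neighbors in the chain
$$
x,\ \langle x,\es\rangle,\ \langle x,v_1\rangle,\ \langle x,v_1v_2\rangle,\ \dots,\ \langle x,v\rangle.
$$
So for some $\delta$, independent of $x$ and $c_0$, the graph $G_x$ embeds into the following graph $G$. Its edges are the pairs $z\to z'$ with $C(z'|z)\le\delta$, and its vertices are the strings reachable from $y=F(x)$ in at most $k+1$ steps. For large $c_0$, Lemma~\ref{l-graphs} applies with $D=2^{\delta+1}$ and $V=D^{k+2}$. Hence $x$ belongs to a list of $2^{O(k)}$ strings that can be enumerated from $y$ and $k$, and $C(x|y)=O(\log n)$.

In the total case, define the edges by $\CT(z'|z)\le\delta$. They are given by a fixed finite set of total programs. So the graph $G$, and with it the whole list, is computed from $y$ and $k$ by an algorithm that always halts. Thus $\CT(x|y)=O(\log n)$. It remains to prove Lemma~\ref{l-graphs}.
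\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-graphs}]
Choose the permutations uniformly and independently. Fix $V,D$ and a graph $G$; adding isolated vertices, we may assume that its vertex set is $\{1,\dots,V\}$. At most $VD^m$ injective maps send all the edges $v\to v+1$ to edges of $G$. Fix such a map. There are at most $D^m$ permutations $\pi$ for which it also sends all the edges $v\to\pi(v)$ to edges of $G$. Since $m!\ge(m/3)^m$, a given $G_p$ embeds into $G$ with probability at most
$$
VD^{2m}/m!\le(6m^{-3/4})^m.
$$
Let $L=\lceil8VD\log V/(mk)\rceil$. There are fewer than $2^m$ indices $p$, and $m^{1/4}\ge16$. So the probability that $G_p$ embeds for some $L$ different indices is at most
$$
(12m^{-3/4})^{mL}\le m^{-mL/2}\le V^{-4VD}.
$$
The number of graphs $G$ with given $V,D$ is at most $(V+1)^{VD}\le V^{2VD}$. The total probability of failure is therefore at most $\sum_{V\ge m,\,D\ge1}V^{-2VD}<1$. The required property concerns finitely many finite graphs, so a family that has it can be found by exhaustive search.
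\end{proof}

\section{Open problems}

1. The auxiliary strings have length $O(n^2)$ in Theorem~\ref{th-formula}, and a larger polynomial length in Theorem~\ref{th-def}. Can they be made of length $O(n)$, perhaps at the price of an error $o(n)$?

2. How many alternations of quantifiers does a pure expression need to distinguish $N_n$ from a random string? By Theorem~\ref{th-exist}, at least one is needed.

3. Does Theorem~\ref{th-rigid}(a) hold for the distance $d_T$? Does it hold for bijections that preserve $d$ only up to a constant factor and an additive constant?

\appendix

\section{One block of quantifiers}\label{s4}

The \emph{profile} of a tuple is the list of complexities of all its subtuples. Question Q5 of~\cite{RSZ} asks whether, for fixed $k$, the set of profiles of the tuples $(x,y_1,\dots,y_k)$ depends only on $C(x)$. The typization method of~\cite{HRSV} shows that it does.

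\begin{theorem}\label{th-exist}
Fix $k$. Let $x,x',y_1,\dots,y_k$ have length at most $n$, and let $C(x')=C(x)+O(\log n)$. Then there are strings $y'_i$ with $|y'_i|=|y_i|$ such that the profiles of $(x,y_1,\dots,y_k)$ and $(x',y'_1,\dots,y'_k)$ differ by $O(\log n)$.
\end{theorem}

\begin{proof}
Let $z=(x,y_1,\dots,y_k)$, and write $z_I$ for its subtuple with index set $I$. Let $A$ be the set of tuples $z'$ whose components have the same lengths as those of $z$ and which satisfy $C(z'_I|z'_J)\le C(z_I|z_J)$ for all $I,J$, including empty $J$. This set contains $z$ and can be enumerated from $O(\log n)$ bits. Let the number of tuples in $A$ with first component $x$ lie in $[2^s,2^{s+1})$. Then $C(z|x)\le s+O(\log n)$.

Let $S$ be the set of strings that are the first component of at least $2^s$ tuples in $A$. It contains $x$ and can also be enumerated from $O(\log n)$ bits, so $\log|S|\ge C(x)-O(\log n)$. Take the first shortest program for $x'$ that a fixed search finds. Delete $O(\log n)$ of its bits so that the rest, read as a number, is less than $|S|$. Let $u$ be the element of $S$ with this number in the enumeration. Then $d(u,x')=O(\log n)$.

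Some $z'\in A$ with first component $u$ has $C(z'|u)\ge s$. With logarithmic precision,
$$
C(z')\ge C(u)+s\ge C(x)+C(z|x)=C(z),
$$
and therefore, for every $I$,
$$
C(z'_I)\ge C(z')-C(z'|z'_I)\ge C(z)-C(z|z_I)=C(z_I).
$$
The opposite inequalities hold because $z'\in A$. Replacing $u$ by $x'$ in $z'$ changes the profile by $O(\log n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKMR} E.~Allender, H.~Buhrman, M.~Kouck\'y, D.~van Melkebeek, D.~Ronneburger. Power from random strings. \emph{SIAM J. Comput.} 35(6), 2006.

\bibitem{ABST} L.~Antunes, B.~Bauwens, A.~Souto, A.~Teixeira. Sophistication vs logical depth. \emph{Theory Comput. Syst.} 60(2), 2017.

\bibitem{BF} D.~Beaver, J.~Feigenbaum. Hiding instances in multioracle queries. \emph{Proc. STACS}, 1990.

\bibitem{BGLVZ} C.~Bennett, P.~G\'acs, M.~Li, P.~Vit\'anyi, W.~Zurek. Information distance. \emph{IEEE Trans. Inform. Theory} 44(4), 1998.

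\bibitem{GTV} P.~G\'acs, J.~Tromp, P.~Vit\'anyi. Algorithmic statistics. \emph{IEEE Trans. Inform. Theory} 47(6), 2001.

\bibitem{HRSV} D.~Hammer, A.~Romashchenko, A.~Shen, N.~Vereshchagin. Inequalities for Shannon entropy and Kolmogorov complexity. \emph{J. Comput. Syst. Sci.} 60(2), 2000.

\bibitem{HH} H.~Hatami, P.~Hatami. The implicit graph conjecture is false. arXiv:2111.13198, 2021.

\bibitem{Hou} F.~Hou. Complete bipartite embeddings, lattice non-embeddability, and non-Euclidean powers of information distance. arXiv:2609.38919, 2026.

\bibitem{Hutter} M.~Hutter. Properties of algorithmic information distance. arXiv:2507.21988, 2025.

\bibitem{Imm} N.~Immerman. \emph{Descriptive Complexity}. Springer, 1999.

\bibitem{vL} J.~H.~van Lint. \emph{Introduction to Coding Theory}, 3rd ed. Springer, 1999.

\bibitem{Lipton} R.~Lipton. New directions in testing. In \emph{Distributed Computing and Cryptography}, AMS, 1991.

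\bibitem{MR} An.~Muchnik, A.~Romashchenko. Stability of properties of Kolmogorov complexity under relativization. \emph{Probl. Inform. Transm.} 46(1), 2010.

\bibitem{RSZ} A.~Romashchenko, A.~Shen, M.~Zimand. 27 open problems in Kolmogorov complexity. arXiv:2203.15109, 2022.

\bibitem{SUV} A.~Shen, V.~Uspensky, N.~Vereshchagin. \emph{Kolmogorov Complexity and Algorithmic Randomness}. AMS, 2017.

\bibitem{SS} R.~Shore, T.~Slaman. Defining the Turing jump. \emph{Math. Res. Lett.} 6, 1999.

\bibitem{SW} T.~Slaman, W.~H.~Woodin. Definability in the Turing degrees. \emph{Illinois J. Math.} 30(2), 1986.

\bibitem{STV} M.~Sudan, L.~Trevisan, S.~Vadhan. Pseudorandom generators without the XOR lemma. \emph{J. Comput. Syst. Sci.} 62(2), 2001.

\bibitem{V} N.~Vereshchagin. On information content in certain objects. arXiv:2307.04530, 2023.

\bibitem{VS} N.~Vereshchagin, A.~Shen. Algorithmic statistics: forty years later. In \emph{Computability and Complexity}, Springer, 2017; arXiv:1607.08077.

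\end{thebibliography}
\end{document}
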